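\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\free}[1]{\langle #1\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\s}{\subseteq}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\title{Simple solutions of the Yang--Baxter equation via commuting actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Colazzo, Jespers, Kubat and Van Antwerpen characterised the finite simple non-degenerate set-theoretic solutions of the
    Yang--Baxter equation in terms of skew left braces. We give a short proof of their theorem, starting from the braid equation.
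    The skew left brace is obtained from two commuting transitive actions on a finite group, and the criterion for simplicity then
    follows from two short lemmas. No use is made of the structure monoid, the structure group, the diagonal map, or semi-direct
    products of skew left braces.
\end{abstract}

\maketitle

\section{Introduction}

Drinfeld \cite{Dri} proposed to study the equation of Yang \cite{Ya} and Baxter \cite{Ba} on sets rather than on vector spaces.
One then looks for maps \[r\colon X\times X\to X\times X,\qquad r(x,y)=(\lambda_x(y),\rho_y(x)),\] on a non-empty set $X$ that obey the
\emph{braid equation} $(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r)$. Such a pair $(X,r)$ is
\emph{non-degenerate} if all $\lambda_x$ and $\rho_y$ are permutations. In this paper a \emph{solution} is always finite,
non-degenerate and bijective. This is the convention of \cite{CJKV}, and bijectivity is in fact automatic \cite[Theorem 3.1]{CJVV}.

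A \emph{morphism} $(X,r)\to(Y,s)$ is a map $f\colon X\to Y$ with $(f\times f)r=s(f\times f)$, and an \emph{epimorphism} is a surjective
morphism. A solution is \emph{simple} if every epimorphism defined on it is bijective or constant. Solutions on two points are
trivially simple, so, as in \cite{CJKV}, the characterisation concerns $|X|\ge 3$. A \emph{Lyubashenko solution} has the form
$r(x,y)=(\lambda(y),\rho(x))$, and for such a map the braid equation amounts to $\lambda\rho=\rho\lambda$. Following
\cite[Section 2]{CJKV}, we put $\sigma_y(x)=\lambda_y\rho_{\lambda_x^{-1}(y)}(x)$ and call $(X,r)$ \emph{irretractable} if
$x\mapsto(\lambda_x,\sigma_x)$ is injective.

The algebraic side of the characterisation is provided by \emph{skew left braces} \cite{Rump07,GV}. These are sets $B$ with two group
operations linked by $a\circ(b+c)=a\circ b-a+a\circ c$. One calls $B$ \emph{trivial} if the two operations agree, and of
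\emph{cyclic type} if $(B,+)$ is cyclic. Each finite $B$ carries a solution $r_B$, recalled in Section~\ref{sec:pre}. We write
$B^{(2)}$ for the additive span of the elements $a*b=-a+a\circ b-b$ with $a,b\in B$, and $B^{(3)}$ for the span of those with
$a\in B^{(2)}$. An ideal $I$ of $B$ \emph{acts} on $B$ through the group generated by the maps $b\mapsto-a+a\circ b$ and
$b\mapsto-a+b+a$ with $a\in I$.

Simple quandles were described by Joyce \cite{Joyce}, and simple racks by Andruskiewitsch and Gra\~na \cite{AG}. For involutive solutions,
Ced\'o and Okni\'nski \cite{CO} found the smallest non-zero ideal of the associated brace, and Castelli \cite{Cast} characterised
simplicity by the transitivity of all non-zero ideals, using Rump's correspondence between ideals and congruences \cite{Rump06,Rump07}.
A group-theoretic criterion for arbitrary solutions is given in \cite{CMS}. Our purpose is to reprove the main theorem of Colazzo, Jespers,
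Kubat and Van Antwerpen \cite[Theorem 1]{CJKV}, which covers all solutions and reads as follows.

\begin{theorem}\label{main}
    A solution $(X,r)$ with $|X|\ge 3$ is simple precisely when one of the following holds:
    \begin{enumerate}
        \item it is a Lyubashenko solution (hence retractable), $|X|$ is a prime $p$, and $\free{\lambda,\rho}$ has order $p$;
        \item it is irretractable and is a subsolution of $(B,r_B)$ for a finite skew left brace $B$ such that
        \begin{itemize}
            \item[(a)] $X$ generates $(B,+)$,
            \item[(b)] $B$ has a smallest non-zero ideal $V$,
            \item[(c)] $B/V$ is trivial and of cyclic type,
            \item[(d)] $V$ acts transitively on $X$.
        \end{itemize}
    \end{enumerate}
    In case $(2)$ the ideal $V$ is generated by the differences $x-y$ with $x,y\in X$. Moreover, either $B^{(2)}=0$ and $V=[B,B]$,
    or $B^{(3)}=0$ and $V=B^{(2)}$, or $V=B^{(2)}=B^{(3)}$.
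\end{theorem}

In \cite{CJKV} the numerical condition in (1) is stated just after the theorem and proved as Corollary 4.2. We have moved it into the
statement because sufficiency needs it, as the flip on three points shows.

The proof in \cite{CJKV} extends $\lambda$, $\rho$ and $\sigma$ to the structure monoid, identifies this monoid with the derived
monoid by a bijective $1$-cocycle, and uses the bijectivity of the diagonal map to pass to the permutation skew left brace $\mc{G}$. It then
constructs an ideal in a semi-direct product of skew left braces $\mc{C}\rtimes\mc{G}$. Finally, it compares $B$ with $\mc{G}$ through the
structure and permutation skew left braces of $(B,r_B)$.

All of this can be bypassed by working with $\lambda_x$ and its analogue $\mu_x$ for $r^{-1}$. The pairs $(\lambda_x,\mu_x)$ generate
a finite group, and we write down two families of maps on this group which commute because of the braid equation. They are therefore the right and
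left translations of a second group law, and this is the required addition (Proposition~\ref{brace}). Its defining formula shows at once that every
quotient of a solution determines an ideal (Lemma~\ref{kernel}). In the other direction, the orbits of an ideal form a quotient
(Lemma~\ref{orbits}). Each implication of the theorem is then a few lines long. From the literature we use only the basic properties of
abstract skew left braces listed in Section~\ref{sec:pre}.

Several ingredients have a history. The plan of playing ideals against quotients is that of \cite{Rump06,Cast,CJKV}. The maps $\lambda_x^{-1}$
and $\mu_x^{-1}$ are the two operations of Rump's q-cycle sets \cite{Rump19}, and are used in \cite{CMS}. That the permutation group of a solution
is a skew left brace is known, with proofs going through the structure group \cite{LYZ,Sol,Bach}. For involutive solutions, where our
two families coincide, the addition was read off from the Cayley graph in \cite{BEFM}. The regularity of commuting transitive groups is classical
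\cite[Section 4.2]{DM}. What appears to be new is the construction of the addition from two commuting families, and the resulting route to
Theorem~\ref{main}.

\section{Preliminaries}\label{sec:pre}

Let $(X,r)$ be a solution, and let $\mu_u(v)$ be the first coordinate of $r^{-1}(u,v)$. Then $\mu_u(v)=x$ if and only if
$v=\rho_{\lambda_x^{-1}(u)}(x)$. Hence $\mu_u$ is a permutation, $\sigma_u=\lambda_u\mu_u^{-1}$, and
\begin{equation}\label{eq:r}
    r(x,\lambda_x^{-1}(u))=(u,\mu_u^{-1}(x))\qquad\text{for all }x,u\in X.
\end{equation}
Put $g_x=(\lambda_x,\mu_x)$. The map $x\mapsto g_x$ is injective exactly for irretractable solutions and, by \eqref{eq:r}, it is
constant exactly for Lyubashenko solutions.

A morphism $f$ also intertwines the inverses of the two solutions, so
\begin{equation}\label{eq:mor}
    f\lambda_x=\lambda_{f(x)}f\quad\text{and}\quad f\mu_x=\mu_{f(x)}f.
\end{equation}
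Conversely, suppose that all $\lambda_x$ and $\mu_x$ permute the classes of a partition of $X$, and that the induced permutations depend
only on the class of $x$. Then $r$ descends to the set of classes, by \eqref{eq:r}. The induced map is a solution: it inherits the braid equation,
and the maps that have to be bijective are surjections of finite sets onto themselves.

Next, let $B$ be a finite skew left brace. For $a,b\in B$ put
\[\lambda_a(b)=-a+a\circ b,\qquad\mu_a(b)=a\circ b-a,\qquad\sigma_a(b)=-a+b+a,\]
so that $\lambda_a=\sigma_a\mu_a$. We use the following standard facts.
\begin{itemize}
    \item The map $\lambda$ is a homomorphism $(B,\circ)\to\Aut(B,+)$ \cite{GV}. So is $\mu$, being the $\lambda$-map of the skew left
    brace obtained by reversing the addition \cite{KT}.
    \item The rule $r_B(a,b)=(c,d)$, where $c=\lambda_a(b)$ and $c\circ d=a\circ b$, defines a solution \cite{GV}.
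    Here $\mu_c(d)=a\circ b-c=a$, so the notation $\lambda,\mu,\sigma$ agrees with that for solutions.
    \item Ideals are the kernels of morphisms of skew left braces \cite{GV}. In particular, they are normal in both groups and invariant
    under all $\lambda_a$ and $\mu_a$. The subgroups $B^{(3)}\s B^{(2)}$ are ideals \cite[Section 2]{CSV}.
\end{itemize}

We now attach a skew left brace to $(X,r)$. Let
\[\mc{G}=\mc{G}(X,r)=\free{g_x:x\in X}\s\Sym(X)\times\Sym(X),\]
with product $\circ$ and identity $1$, and denote the two components of $a\in\mc{G}$ by $\lambda_a$ and $\mu_a$. If $r(x,y)=(u,v)$, then the first coordinate
of the braid equation reads $\lambda_x\lambda_y=\lambda_u\lambda_v$. Since $r^{-1}$ satisfies the braid equation too, also
$\mu_u\mu_v=\mu_x\mu_y$. Thus
\begin{equation}\label{eq:rel}
    g_x\circ g_y=g_u\circ g_v\qquad\text{whenever }r(x,y)=(u,v).
\end{equation}

\begin{prop}\label{brace}
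    There is an addition that makes $(\mc{G},+,\circ)$ a skew left brace, additively generated by the elements $g_x$, in which
    \begin{equation}\label{eq:key}
        a\circ g_x=a+g_{\lambda_a(x)}=g_{\mu_a(x)}+a\qquad\text{for all }a\in\mc{G},\ x\in X.
    \end{equation}
    Moreover, $x\mapsto g_x$ is a morphism $(X,r)\to(\mc{G},r_{\mc{G}})$.
    \begin{proof}
        Define maps $R_x,L_x\colon\mc{G}\to\mc{G}$ by
        \[R_x(a)=a\circ g_{\lambda_a^{-1}(x)}\quad\text{and}\quad L_x(a)=a\circ g_{\mu_a^{-1}(x)}.\]
        With $u=\mu_a^{-1}(x)$ and $v=\lambda_a^{-1}(y)$, equations \eqref{eq:r} and \eqref{eq:rel} give
        \[R_yL_x(a)=a\circ g_u\circ g_{\lambda_u^{-1}(v)}=a\circ g_v\circ g_{\mu_v^{-1}(u)}=L_xR_y(a).\]
        So the monoids $\mc{R}$ and $\mc{L}$ generated by the two families commute. Both are transitive on $\mc{G}$, because each
        can take any $a$ to any $a\circ g_y$, and every element of the finite group $\mc{G}$ is a product of elements $g_y$.
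        The image and the fixed set of an element of $\mc{R}$ are $\mc{L}$-invariant, hence empty or all of $\mc{G}$.
        Therefore $\mc{R}$ is a regular permutation group.

        Let $T_b$ be the element of $\mc{R}$ with $T_b(1)=b$, and put $a+b=T_b(a)$. Then $T_{b+c}=T_cT_b$, so $(\mc{G},+)$ is a group with
        neutral element $1$, anti-isomorphic to $\mc{R}$. From $R_x(1)=L_x(1)=g_x$ we obtain
        \[R_x(a)=a+g_x\quad\text{and}\quad L_x(a)=L_xT_a(1)=T_aL_x(1)=g_x+a.\]
        This proves \eqref{eq:key}, and shows that every $c\in\mc{G}$ is a sum of elements $g_x$. By \eqref{eq:key},
        \[a\circ(b+g_x)=a\circ b\circ g_{\lambda_b^{-1}(x)}=a\circ b+g_{\lambda_a(x)}.\]
        Iterating, $a\circ(b+c)=a\circ b+c'$ with $c'$ independent of $b$, and $b=1$ gives $c'=-a+a\circ c$. So $\mc{G}$ is a skew left brace.
        Finally, if $r(x,y)=(u,v)$ then $g_u\circ g_v=g_x\circ g_y=g_x+g_u$, which says that $r_{\mc{G}}(g_x,g_y)=(g_u,g_v)$.
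    \end{proof}
\end{prop}

\section{Simple solutions versus ideals}\label{sec:ideals}

In the two lemmas below, $B$ is a finite skew left brace and $(X,r)$ is a subsolution of $(B,r_B)$ that generates $(B,+)$.
Then $X$ also generates $(B,\circ)$. Indeed, if $a$ is a product of elements of $X$, then $\lambda_a$ permutes $X$, and so
$a+x=a\circ\lambda_a^{-1}(x)$ is again such a product for every $x\in X$. Consequently, all $\lambda_a$, $\mu_a$ and $\sigma_a$
with $a\in B$ permute $X$.

An ideal $I$ acts on $X$ through the group
\[N_I=\free{\lambda_a,\sigma_a:a\in I}=\free{\mu_a,\sigma_a:a\in I}=\free{\lambda_a,\mu_a:a\in I},\]
where the three descriptions agree because $\lambda_a=\sigma_a\mu_a$.

\begin{lem}\label{orbits}
    Let $I$ be an ideal of $B$. Each orbit of $I$ on $X$ lies in a coset of $I$, and $r$ induces a solution on the set of orbits.
    \begin{proof}
        The first claim holds because $N_I$ acts trivially on $B/I$. Let $\alpha$ stand for $\lambda$ or $\mu$. For $a\in I$ and $b\in B$ we have
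        \[\alpha_b\alpha_a\alpha_b^{-1}=\alpha_{b\circ a\circ b^{-1}}\quad\text{and}\quad\alpha_b\sigma_a\alpha_b^{-1}=\sigma_{\alpha_b(a)}.\]
        So $\alpha_b$ normalises $N_I$ and permutes its orbits. If $x$ and $y$ lie in one orbit, then $y=a\circ x$ for some $a\in I$ by the first claim.
        Hence $\alpha_y=\alpha_a\alpha_x$ and $\alpha_x$ induce the same permutation of the orbits, and $r$ descends.
    \end{proof}
\end{lem}

\begin{lem}\label{kernel}
    Let $f\colon(X,r)\to(Y,s)$ be an epimorphism. Then
    \[K_f=\{a\in B:f\lambda_a=f\mu_a=f\text{ on }X\}\]
    is an ideal of $B$, and $x-y\in K_f$ whenever $f(x)=f(y)$.
    \begin{proof}
        Since $X$ generates $(B,\circ)$, it follows from \eqref{eq:mor} that for every $a\in B$ the maps $\lambda_a$ and $\mu_a$ induce permutations
        of $Y$. This pair of permutations $\pi(a)$ defines a homomorphism $\pi\colon(B,\circ)\to(\mc{G}(Y,s),\circ)$ with kernel $K_f$ and with
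        $\pi(x)=g_{f(x)}$ for $x\in X$. By \eqref{eq:key},
        \[\pi(a+\lambda_a(x))=\pi(a)\circ g_{f(x)}=\pi(a)+g_{f\lambda_a(x)}=\pi(a)+\pi(\lambda_a(x)).\]
        Here $\lambda_a(x)$ runs through $X$, which generates $(B,+)$. So $\pi$ is additive as well, and both claims follow.
    \end{proof}
\end{lem}

\begin{thm}\label{nonL}
    A solution $(X,r)$ that is not a Lyubashenko solution is simple if and only if it satisfies condition $(2)$ of Theorem~\ref{main}.
    In that case the last two sentences of Theorem~\ref{main} hold.
    \begin{proof}
        Assume that $(X,r)$ is simple. The morphism $x\mapsto g_x$ is not constant, so it is injective. Thus $(X,r)$ is irretractable, and we may
        regard it as a subsolution that additively generates $B=\mc{G}(X,r)$. By \eqref{eq:key}, the maps $\lambda_a$ and $\mu_a$ of $B$ restrict
        on $X$ to the two components of $a$. Hence every non-zero ideal $I$ moves some point of $X$. By Lemma~\ref{orbits} and simplicity,
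        $I$ has a single orbit, and so it contains all differences $x-y$ with $x,y\in X$. The ideal $V$ generated by these differences is non-zero, so
        it satisfies (b) and (d). The image of $X$ in $B/V$ is a single element, which generates the additive group and is fixed by all
        $\lambda$-maps. This gives (c).

        Conversely, assume (2), and let $f$ be an epimorphism on $(X,r)$ that is not injective. By Lemma~\ref{kernel}, $K_f$ is a non-zero ideal,
        so $V\s K_f$. Hence $f$ is constant on the orbits of $V$, and by (d) it is constant. Thus $(X,r)$ is simple.

        For the remaining statements let $B$ be as in (2). By (d) and Lemma~\ref{orbits}, the differences $x-y$ lie in $V$, so they generate $V$
        by (b). By (c) we have $B^{(3)}\s B^{(2)}\s V$, so each of these ideals is $0$ or $V$. If $B^{(2)}=0$, then all $\lambda_a$ are the identity
        and the ideals are the normal subgroups of $(B,+)$. This group is non-abelian by (d), and $[B,B]\s V$ by (c). Therefore $V=[B,B]$.
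    \end{proof}
\end{thm}

We close the section with two complements, also found in \cite[Section 3]{CJKV}, that are not needed for Theorem~\ref{main}.

\begin{rem}
    Let $B$ be as in Theorem~\ref{main}(2).
    \begin{enumerate}
        \item By (d), the ideal $K_{\id}$ does not contain $V$, so it is zero. The map $\pi$ in the proof of Lemma~\ref{kernel} is then an isomorphism
        $B\cong\mc{G}(X,r)$. So $B$ is determined by the solution.
        \item The additive span $D$ of the differences $x-y$ is already equal to $V$. Indeed, $D$ is invariant under all $\sigma_a$ and $\lambda_a$,
        and each $\lambda_a$ fixes the generator $x+D$ of the cyclic group $(B,+)/D$. So $a\circ b\equiv a+b$ modulo $D$, and $D$ is the kernel
        of a morphism onto a trivial skew left brace.
    \end{enumerate}
\end{rem}

\section{Lyubashenko solutions}\label{sec:L}

It remains to treat solutions of type (1). The following statement is \cite[Corollary 4.2]{CJKV}, and the argument is the usual one for abelian
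permutation groups.

\begin{prop}\label{L}
    Let $r(x,y)=(\lambda(y),\rho(x))$ be a solution on a set $X$ with $|X|\ge 3$, and let $H=\free{\lambda,\rho}$.
    Then $(X,r)$ is simple if and only if $|X|=|H|=p$ for a prime $p$.
    \begin{proof}
        Here $g_x=(\lambda,\rho^{-1})$ for all $x$. By \eqref{eq:mor} and the observation following it, the partitions of $X$ into the fibres
        of an epimorphism are exactly the $H$-invariant partitions.

        Suppose that $(X,r)$ is simple. Then $H\ne 1$, since otherwise any partition into two classes would be invariant. Take $h\in H$ of prime
        order $p$. As $H$ is abelian, the orbits of $h$ form an invariant partition, so there is only one orbit. Thus $|X|=p$ and $h$ is a $p$-cycle.
        Its centraliser in $\Sym(X)$ is $\free{h}$, whence $H=\free{h}$.

        Conversely, if $|X|=|H|=p$ then $H$ is transitive. So the classes of an invariant partition all have the same size, which is $1$ or $p$.
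    \end{proof}
\end{prop}

A Lyubashenko solution with $|X|\ge 3$ is retractable, so it never satisfies (2). Theorem~\ref{nonL} and Proposition~\ref{L} therefore
prove Theorem~\ref{main}.

\end{document}
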